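# Reentrance of all the excitations of N interacting atoms in 1D

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ bosons in a one-dimensional harmonic trap with a repulsive contact interaction. Their excitation energies take the same integer values in the ideal gas and in the Tonks-Girardeau gas. We prove, for every $N$, that every intrinsic excitation energy lies below its integer value near both limits. All the intrinsic peaks of the monopolar dynamic structure function are therefore reentrant. We obtain lower bounds on both slopes, which grow with the number of quanta and are saturated by the breathing mode. The bound at strong interaction follows from a convexity inequality for the Hermitian matrix oscillator. For two atoms we give the structure function in closed form and prove that each excitation energy has exactly one minimum. For any $N$ and any finite repulsion we derive the high-energy tail, and show that the moments exist only for orders below $7/2$.

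## I. Introduction

Ultracold bosons in one-dimensional traps can be tuned from the ideal gas to the Tonks-Girardeau (TG) gas [1], and their collective oscillations can be measured along the way [2]. In units of the trap frequency, the breathing frequency equals 2 in both limits and is smaller in between. This is known as reentrance.

The simplest case is that of two atoms, whose spectrum is known exactly [3]. Ledesma, Romero-Ros, Polls and Juliá-Díaz [4] computed its monopolar dynamic structure function (DSF) by direct diagonalization. They observed that the higher excitations are also reentrant, with minima that are deeper and occur at stronger interaction. They also pointed out that the DSF is difficult to compute for more than two atoms.

For larger systems, most work concerns the breathing mode. It has been studied with sum rules [5], few-body simulations [6,7] and Monte Carlo methods [8]. Its first-order shift is known for all $N$ at weak interaction [8] and near the TG limit [9], and so is the shift of the TG ground state [10]. Higher levels have been computed for a few atoms [11], and some have been obtained analytically at weak interaction [12]. In general they emerge from degenerate multiplets whose size grows with the energy. To our knowledge, it has not been determined whether they are all reentrant.

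In this article we prove that they are, for any number of atoms, and that the breathing mode has the smallest slope at both ends. In Sec. II we describe the Hamiltonian. The main result, Eqs. (5)–(7), is stated and proved in Sec. III. In Sec. IV we obtain the strengths of the DSF and solve the two-atom case at all couplings. The sum rules are discussed in Sec. V, and Sec. VI contains the conclusions. Two appendices give the proofs of the asymptotic expansions.

## II. Hamiltonian

In oscillator units, the Hamiltonian of $N\ge2$ bosons reads

$$
H=\frac12\sum_i\left(-\partial_{x_i}^2+x_i^2\right)+g\sum_{i<j}\delta(x_i-x_j),\qquad g\ge0 .
$$

We introduce the center of mass (c.m.) $X=\sum_i x_i/N$ and the intrinsic coordinates $y_i=x_i-X$, which lie in the hyperplane $\sum_iy_i=0$. The c.m. is a free oscillator, and the intrinsic motion is governed by

$$
H_{\rm r}=-\tfrac12\nabla_y^2+\tfrac12R+gV,\qquad R=|y|^2,\qquad V=\sum_{i<j}\delta(y_i-y_j). \tag{1}
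$$

A symmetric wave function is determined by its values in the sector $\mathcal C=\{y_1<\dots<y_N\}$. The faces $y_l=y_{l+1}$ of this sector have inward unit normals $\nu_l=(e_{l+1}-e_l)/\sqrt2$. For real functions normalized in $\mathcal C$, the energy is

$$
q_g(\psi)=\frac12\int_{\mathcal C}\left(|\nabla\psi|^2+R\psi^2\right)+\frac{g}{2\sqrt2}\int_{\partial\mathcal C}\psi^2 . \tag{2}
$$

We will use the vector $\rho$ with components $\rho_i=2i-N-1$. It satisfies

$$
\rho\cdot\nu_l=\sqrt2,\qquad \rho\cdot y=G(y)\equiv\sum_{i<j}|y_i-y_j|\quad\text{in }\mathcal C . \tag{3}
$$

The divergence theorem applied to $\rho\psi^2$ gives

$$
\int_{\partial\mathcal C}\psi^2\le\sqrt2\,|\rho|\,\|\psi\|\,\|\nabla\psi\| . \tag{4}
$$

Thus the interaction is form bounded with arbitrarily small relative bound, and analytic perturbation theory applies [13]. The spectrum $E_0<E_1\le E_2\le\dots$ of $H_{\rm r}$ is discrete and continuous in $g$. The intrinsic excitation energies are $\Delta_k=E_k-E_0$.

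At $g=0$ the levels form shells with energy $(N-1)/2+n$. The states of shell $n$ correspond to the homogeneous symmetric polynomials of degree $n$ in $y$.

At $g=\infty$ the wave functions vanish on $\partial\mathcal C$. They have the form $A(y)f(y)e^{-R/2}$, where $A=\prod_{i<j}(y_j-y_i)$ and $f$ is a symmetric polynomial of degree $n$. Their energy is $(N^2-1)/2+n$.

In both limits, the degeneracy of shell $n$ is the number of partitions of $n$ into parts between 2 and $N$. Therefore $\Delta_k$ takes the same integer value $n$ at $g=0$ and at $g=\infty$. There is no state with $n=1$, and the only state with $n=2$ is the breathing mode.

## III. Reentrance of the excitation energies

Take any $N\ge2$ and any excited level $k$, belonging to shell $n$. We will prove that

$$
\Delta_k=n-a_kg+O(g^2)\quad(g\to0),\qquad
\Delta_k=n-\frac{b_k}{g}+o(1/g)\quad(g\to\infty), \tag{5}
$$

with

$$
a_k\ \ge\ \frac{N}{2\sqrt{2\pi}}\,(1-w_n),\qquad w_n=\frac{\Gamma\!\left(\frac{n+1}2\right)}{\sqrt\pi\,\Gamma\!\left(\frac n2+1\right)}, \tag{6}
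$$

$$
b_k\ \ge\ \frac{c_N}{N^2-1}\left(1+\frac12+\dots+\frac1n\right). \tag{7}
$$

Here $c_N>0$ is the expectation value of $G$ in the TG ground state. It is the coefficient in $E_0(g)=E_0(\infty)-c_N/g+o(1/g)$, evaluated in Ref. [10]. Both bounds are equalities for $n=2$.

The right-hand sides of (6) and (7) are positive and strictly increasing in $n$. Hence every $\Delta_k$ leaves $n$ downwards, reaches an absolute minimum at a finite interaction, and returns to $n$ from below. The breathing mode has strictly the smallest slope at both ends. Since shell $n$ has parity $(-1)^n$ in both limits, the same statements hold if the levels are numbered within each parity sector.

### A. Weak interaction

By degenerate perturbation theory, the $a_k$ are the eigenvalues of $\langle0|V|0\rangle-V$ projected on shell $n$. We write the states of the shell as $P(a^\dagger)|0\rangle$. Here $a^\dagger$ is the vector of intrinsic creation operators and $P$ is a homogeneous symmetric polynomial of degree $n$. Polynomial representations of this kind were used in Ref. [12].

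The term $\delta(y_i-y_j)$ acts only on the oscillator along $e_{ij}=(e_i-e_j)/\sqrt2$. Within a shell it must therefore conserve the number $m$ of quanta of that oscillator. Its diagonal element is

$$
\frac{\varphi_m(0)^2}{\sqrt2}=\frac{\overline{\cos^m\theta}}{\sqrt{2\pi}},
$$

where $\varphi_m$ is the oscillator eigenfunction and the bar denotes the average over $\theta\in[0,2\pi]$.

Let $T_{ij}^\theta$ be the linear map that multiplies the component of $y$ along $e_{ij}$ by $\cos\theta$ and leaves the orthogonal components unchanged. The eigenvalue equation becomes

$$
a\,P(y)=\frac1{\sqrt{2\pi}}\sum_{i<j}\left[P(y)-\overline{P(T^\theta_{ij}y)}\right]. \tag{8}
$$

We take $P$ real and evaluate (8) at a point $y$ of the unit sphere where $|P|$ is largest, normalizing $P(y)=1$. The numbers $q_{ij}=(e_{ij}\cdot y)^2$ lie in $[0,1]$ and add up to $N/2$. By homogeneity,

$$
|P(T^\theta_{ij}y)|\le\left(1-q_{ij}\sin^2\theta\right)^{n/2}\le1-q_{ij}+q_{ij}|\cos\theta|^n .
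$$

The second inequality is convexity in $q_{ij}$, valid for $n\ge2$. Since $\overline{|\cos\theta|^n}=w_n$, substitution in (8) proves (6).

For $n=2$ we have $P=|y|^2$, and (8) gives $a=N/(4\sqrt{2\pi})$. This saturates the bound and agrees with Ref. [8].

### B. Strong interaction

In Appendix A we show that

$$
E_k(g)=E_k(\infty)-\frac{\langle\phi|G|\phi\rangle}{g}+o(1/g), \tag{9}
$$

where the normalized TG states $\phi$ diagonalize $G$ within the shell. Thus $b_k=\langle\phi|G|\phi\rangle-c_N$, and we need a lower bound on the sum of pair distances in an arbitrary state of shell $n$.

We use the correspondence between free fermions and the matrix oscillator [14]. Let $Y$ be a traceless Hermitian $N\times N$ matrix. These matrices form a real Euclidean space with $|Y|^2={\rm Tr}\,Y^2$ and dimension

$$
d=N^2-1 .
$$

We write $\langle\cdot\rangle_\gamma$ for the average with the normalized weight proportional to $e^{-|Y|^2}$. The eigenvalues $y$ of $Y$ are then distributed with density proportional to $A(y)^2e^{-R}$ [15], which is the TG ground-state density. For a real state $\phi\propto Afe^{-R/2}$ it follows that

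$$
\langle\phi|G|\phi\rangle=\langle Gf^2\rangle_\gamma,\qquad\langle f^2\rangle_\gamma=1, \tag{10}
$$

where $f$ and $G$ are now functions of $Y$ through its eigenvalues. These functions have two properties that we need.

First, $f$ is a polynomial in the traces ${\rm Tr}\,Y^j$, of degree $n$ in the matrix elements. It is orthogonal to all unitarily invariant polynomials of lower degree, because $\phi$ is orthogonal to the lower shells. Averaging over conjugations shows that it is orthogonal to every polynomial of lower degree. It is therefore a Hermite polynomial of degree $n$:

$$
Lf=nf,\qquad L=-\tfrac12\nabla^2+Y\cdot\nabla . \tag{11}
$$

Second, $G$ is convex on the whole matrix space. Indeed,

$$
G(Y)=\tfrac12\,{\rm Tr}\,\big|Y\otimes1-1\otimes Y\big|
$$

is a norm of a linear function of $Y$.

### C. A convexity inequality

Let $\Phi$ be a convex Lipschitz function of $Y$, and let $f$ be a real normalized solution of (11). We remove the quanta of $f$ one at a time by differentiation. For $m=0,\dots,n$, define

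$$
p_m=\frac1{Z_m}\sum_{\alpha_1,\dots,\alpha_{n-m}}\left(\partial_{\alpha_1}\cdots\partial_{\alpha_{n-m}}f\right)^2,\qquad u_m=\langle\Phi\,p_m\rangle_\gamma ,
$$

with $Z_m$ fixed by $\langle p_m\rangle_\gamma=1$. Then $p_n=f^2$ and $p_0=1$. We claim that

$$
m\,(u_m-u_{m-1})\ \text{ is nondecreasing for }m=1,\dots,n. \tag{12}
$$

Each derivative $h$ that appears in $p_m$ satisfies $Lh=mh$. Hence

$$
L(h^2)=2mh^2-|\nabla h|^2 . \tag{13}
$$

Summing over $h$ and averaging gives $Z_{m-1}=2mZ_m$. Summing without averaging then gives

$$
Lp_m=2m\,(p_m-p_{m-1}). \tag{14}
$$

Suppose for the moment that $\Phi$ is smooth. The adjoint of $\partial_\alpha$ is $2Y_\alpha-\partial_\alpha$, and by (13),

$$
\sum_\alpha(2Y_\alpha-\partial_\alpha)\left(\partial_\alpha h\,\partial_\beta h\right)
=2m\,h\,\partial_\beta h-\tfrac12\partial_\beta|\nabla h|^2
=\tfrac12\,\partial_\beta L(h^2).
$$

Two integrations by parts therefore give

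$$
\sum_{\alpha,\beta}\left\langle\partial_\alpha h\,\partial_\beta h\,\partial_\alpha\partial_\beta\Phi\right\rangle_\gamma=\left\langle\Phi\,L^2(h^2)\right\rangle_\gamma .
$$

The left-hand side is nonnegative by convexity, so $\langle\Phi L^2p_m\rangle_\gamma\ge0$. This inequality extends to nonsmooth $\Phi$, whose mollifications are convex and converge uniformly.

Now set $D_m=\langle\Phi Lp_m\rangle_\gamma$. Using (14) once and then twice,

$$
D_m=2m\,(u_m-u_{m-1}),\qquad 2m\,(D_m-D_{m-1})=\langle\Phi L^2p_m\rangle_\gamma\ge0 .
$$

This proves (12). In particular $u_m-u_{m-1}\ge(u_1-u_0)/m$, and

$$
u_n-u_0\ \ge\ (u_1-u_0)\sum_{m=1}^n\frac1m . \tag{15}
$$

The weaker statement $u_n\ge u_0$ is the first-order form of the known fact that a convex perturbation does not lower the excitation energies of an oscillator [16]. The quantitative form (15) is what gives the sharp constant here.

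It remains to compute $u_1$ when $f$ is unitarily invariant and $\Phi$ is positively homogeneous of degree one. Hermite polynomials of degree one are linear, so $p_1$ is a homogeneous quadratic polynomial. It is also invariant, and therefore a multiple of ${\rm Tr}\,Y^2$. Normalization gives $p_1=2|Y|^2/d$, whatever the state $f$.

Under the weight $\Phi e^{-|Y|^2}$, the variable $|Y|^2$ has a gamma distribution with mean and variance $(d+1)/2$. Hence $u_1=(1+1/d)\,u_0$, and (15) becomes

$$
\langle\Phi f^2\rangle_\gamma\ \ge\ \left(1+\frac1{N^2-1}\sum_{m=1}^n\frac1m\right)\langle\Phi\rangle_\gamma . \tag{16}
$$

With $\Phi=G$, Eqs. (9), (10) and (16) prove (7).

For the breathing mode, $f^2=(2/d)(|Y|^2-d/2)^2$. The same gamma distribution gives $u_2=[1+3/(2d)]u_0$, so (16) is an equality. For $N=2$, $c_2=2\sqrt{2/\pi}$ and $b_1=\sqrt{2/\pi}$, in agreement with Refs. [8,9].

### D. Contact and exchange coefficients

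For a TG eigenstate $\phi$, define

$$
J_l=\frac1{2\sqrt2}\int_{y_l=y_{l+1}}(\partial_\nu\phi)^2 ,
$$

where the integral runs over a face of $\mathcal C$. Up to a common factor, the $J_l$ are the exchange coefficients of the spin chain that describes strongly interacting mixtures [17], and their sum is Tan's contact. The force balance (A2) gives

$$
J_l=\langle\phi|\,y_{l+1}+\dots+y_N\,|\phi\rangle,\qquad 2\sum_lJ_l=\langle\phi|G|\phi\rangle .
$$

The sum of the $N-l$ largest eigenvalues of $Y$ is convex, by Ky Fan's maximum principle [18], and is homogeneous of degree one. Equation (16) therefore applies to each $J_l$ separately. In every state of shell $n$, the contact and each exchange coefficient are at least $1+(1+\frac12+\dots+\frac1n)/(N^2-1)$ times their ground-state values.

## IV. Dynamic structure function

The monopolar operator is $F=\sum_ix_i^2=NX^2+R$. With the normalization of Ref. [4], its DSF is

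$$
S_F(E)=\frac{\delta(E-2)}{2N}+\sum_{k\ge1}S_k\,\delta(E-\Delta_k),\qquad S_k=\frac1N|\langle k|R|0\rangle|^2 .
$$

The first term is the c.m. peak. Only levels of even parity contribute to the sum, and by Sec. III all of them are reentrant.

### A. Strength of the peaks

Under a dilation, the kinetic, contact and trap terms of (2) scale as $\lambda^2$, $\lambda$ and $\lambda^{-2}$. This gives the usual relation for broken scale invariance [19],

$$
[H_{\rm r},[H_{\rm r},R]]=4R+2gV-4H_{\rm r}.
$$

Its off-diagonal elements are

$$
(\Delta_k^2-4)\,\langle k|R|0\rangle=2g\,\langle k|V|0\rangle ,\qquad k\ge1. \tag{17}
$$

Away from $E=2$, the DSF is thus determined by the wave functions at contact.

### B. Two atoms

For $N=2$, level $j$ belongs to shell $2j$. Its energy is $E_j=\frac12+2(j+s_j)$, where $s_j\in(0,\frac12)$ solves [3]

$$
\tau\equiv\ln\frac g{2\sqrt2}=\ln\tan\pi s+\ell(j+s),\qquad \ell(z)=\ln\frac{\Gamma(z+1)}{\Gamma(z+\frac12)} . \tag{18}
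$$

The representation $\ell'(z)=\sum_{m\ge0}\int_{1/2}^1(z+m+t)^{-2}dt$ shows that, for $z\ge0$,

$$
\ell'>0,\qquad0<-\ell''<\frac{2\ell'}{z+\frac12},\qquad0<\ell'''<-6\ell'' . \tag{19}
$$

We define

$$
K_j=\frac{d\tau}{ds_j}=r(s_j)+\ell'(j+s_j),\qquad r(s)=\frac{2\pi}{\sin2\pi s}.
$$

The Hellmann-Feynman theorem gives $g\langle j|V|j\rangle=2/K_j$. For two atoms $V$ has rank one, so $|\langle j|V|0\rangle|^2=\langle j|V|j\rangle\langle0|V|0\rangle$. Equation (17) then yields the complete DSF:

$$
\Delta_j=2j-2(s_0-s_j),\qquad S_j=\frac{8}{K_0K_j\,(\Delta_j^2-4)^2} . \tag{20}
$$

In particular, $S_1$ tends to $1/4$ for $g\to0$ and to $3/4$ for $g\to\infty$, as found in Ref. [4]. We can now prove the three features of the reentrance observed there.

*Higher levels dip further.* Since $\ell$ is increasing, (18) gives $s_0>s_1>s_2>\dots$. Hence $2j-\Delta_j$ is positive and strictly increasing in $j$ at every finite $g>0$.

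*Each level has exactly one minimum.* We have $d\Delta_j/d\tau=2/K_j-2/K_0$. At a stationary point $K_j=K_0$, that is,

$$
r(s_j)-r(s_0)=\epsilon\equiv\ell'(s_0)-\ell'(j+s_j)>0 .
$$

The function $r$ increases on $[\frac14,\frac12)$, and $s_j<s_0$. Therefore $s_j<\frac14$ and $r'(s_j)<0$.

Next, $|r'|=r\sqrt{r^2-4\pi^2}$. As a function of $r$, this has derivative at least $2r\ge4\pi$. It follows that $r'(s_0)-r'(s_j)\ge4\pi\epsilon$. The last inequality in (19) gives $\ell''(j+s_j)-\ell''(s_0)\le6\epsilon$. Consequently, at the stationary point,

$$
\frac{d^2\Delta_j}{d\tau^2}=\frac2{K_0^3}\left[r'(s_0)+\ell''(s_0)-r'(s_j)-\ell''(j+s_j)\right]\ge\frac{2(4\pi-6)\,\epsilon}{K_0^3}>0 .
$$

Every stationary point is a strict minimum, so there is only one. We call its position $g_j$.

*The minima move to stronger interaction.* Fix $g=g_j$ and replace $j$ in (18) by a real variable $\zeta\ge j$. Then $ds/d\zeta=-\ell'/K<0$, so $s$ stays below $\frac14$ and $r\ge2\pi+\epsilon$. Differentiating $K$,

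$$
\frac{dK}{d\zeta}=\frac rK\left[\sqrt{r^2-4\pi^2}\;\ell'+\ell''\right].
$$

We have $\epsilon>\ell'(\frac12)-\ell'(1)=3-4\ln2>\frac15$. The square root thus exceeds $\sqrt{4\pi/5}>\frac43$, whereas $-\ell''/\ell'<\frac43$ by (19). Hence $K_{j+1}>K_j=K_0$. This means that $\Delta_{j+1}$ is still decreasing at $g_j$, and so $g_{j+1}>g_j$.

## V. Sum rules

We return to arbitrary $N$ and consider the moments $M_p=\int E^pS_F(E)\,dE$. Their convergence is controlled by the interaction energy of the ground state, $V_{\rm int}=g\langle0|V|0\rangle$. In Appendix B we prove that, at any fixed $0<g<\infty$,

$$
\sum_{E_k\le E}|\langle k|gV|0\rangle|^2\sim\frac{gV_{\rm int}}{\pi}\sqrt E\qquad(E\to\infty). \tag{21}
$$

Using (17) and summing by parts, we obtain

$$
\int_E^\infty S_F(E')\,dE'\sim\frac{4\,gV_{\rm int}}{7\pi N}\,E^{-7/2}. \tag{22}
$$

A contact tail of this type is known for the bulk viscosity of uniform gases [20]. Equation (22) establishes it for the discrete spectrum of a finite trapped system.

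It follows that $M_p$ is finite if and only if $p<7/2$. Thus $M_3$ is the highest integer moment that exists. If the spectrum is truncated at a large energy $E$, the missing part of $M_3$ is asymptotically $4gV_{\rm int}/(\pi N\sqrt E)$. This slow convergence is consistent with Ref. [4], where the truncated DSF reproduced $M_{-1}$ and $M_1$ more accurately than $M_3$.

## VI. Summary and Conclusions

We have proved that every intrinsic excitation of $N$ trapped bosons with a contact repulsion is reentrant. This extends to all particle numbers and all levels a behavior that had been observed numerically for two atoms and derived for the breathing mode. The slopes in the two limits obey the bounds (6) and (7), both saturated by the breathing mode. The second bound also shows that the TG ground state has the smallest contact and the smallest exchange coefficients among all intrinsic eigenstates.

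For two atoms, Eq. (20) gives every peak of the DSF at every coupling. The minima of the excitation energies are unique, and they are ordered in depth and in position. For all $N$, Eq. (22) determines which moments of the DSF exist.

For $N\ge3$, our result fixes the behavior of each level near the two limits and the existence of a minimum between them. We have not proved that this minimum is unique, or that $\Delta_k<n$ at every intermediate coupling.

## Appendix A: Expansion around the Tonks-Girardeau limit

By the min-max principle, $E_k(g)$ increases with $g$ and is bounded by $E_k(\infty)$. Equation (2) then shows that the normalized eigenfunctions $\psi_k$ are bounded in the energy norm, and that

$$
\int_{\partial\mathcal C}\psi_k^2\le\frac{2\sqrt2\,E_k(\infty)}g .
$$

By compactness, any sequence $g\to\infty$ has a subsequence along which the $\psi_k$ converge in $L^2$ and weakly in the energy norm. The limits are orthonormal and vanish on $\partial\mathcal C$. Testing the eigenvalue equation against functions that vanish on $\partial\mathcal C$ shows that they are TG eigenstates, with energies $\lim E_k(g)\le E_k(\infty)$. Orthonormality forces equality for every $k$. The limits therefore form an orthonormal basis of each shell.

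Let $\phi$ be any TG state with energy $E_k(\infty)$, and define

$$
\chi=\rho\cdot\nabla\phi,\qquad\phi_g=\phi+\chi/g .
$$

To first order, $\phi_g$ is the hard-rod wave function with rod length equal to the scattering length $-2/g$. Both $\phi$ and $\chi$ are polynomials times a Gaussian.

Write $H_0=-\frac12\nabla^2+\frac12R$. Since $[H_0,\rho\cdot\nabla]=-\rho\cdot y$, inside $\mathcal C$ we have

$$
[H_0-E_k(\infty)]\,\phi_g=-G\phi/g .
$$

On each face $\phi=0$, and (3) gives $\chi=\sqrt2\,\partial_\nu\phi$. Hence $\partial_\nu\phi_g-(g/\sqrt2)\phi_g=\partial_\nu\chi/g$ there.

We insert $\phi_g$ in the eigenvalue equation $q_g(\psi_k,\phi_g)=E_k(g)\langle\psi_k|\phi_g\rangle$ and integrate by parts. This gives the exact relation

$$
g\,[E_k(\infty)-E_k(g)]\,\langle\psi_k|\phi_g\rangle=\langle\psi_k|G|\phi\rangle+\frac12\int_{\partial\mathcal C}\psi_k\,\partial_\nu\chi . \tag{A1}
$$

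The last term is $O(g^{-1/2})$. Choosing $\phi$ to be the limit of $\psi_k$ shows that $g[E_k(\infty)-E_k(g)]$ converges along the subsequence. Letting $\phi$ run over the shell then shows that the limit of $\psi_k$ is an eigenvector of the projected operator $G$, with that limit as its eigenvalue.

These eigenvectors form a basis of the shell. The limiting values, in decreasing order, are therefore the eigenvalues of the projected $G$, whichever subsequence is used. This proves (9).

Finally, let $v$ be any constant vector in the hyperplane. Green's formula applied to $\phi$ and $v\cdot\nabla\phi$ gives

$$
\langle\phi|v\cdot y|\phi\rangle=\frac12\sum_l(v\cdot\nu_l)\int_{y_l=y_{l+1}}(\partial_\nu\phi)^2 . \tag{A2}
$$

For $v\cdot y=y_{l+1}+\dots+y_N$, only face $l$ contributes, with $v\cdot\nu_l=1/\sqrt2$.

## Appendix B: High-energy tail

For $\xi\in L^2(\partial\mathcal C)$ and $z>0$, expansion in eigenfunctions gives

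$$
Q_z[\xi]\equiv\sum_k\frac{\left(\int_{\partial\mathcal C}\xi\psi_k\right)^2}{E_k+z}
=\sup_\eta\left[2\int_{\partial\mathcal C}\xi\eta-q_g(\eta)-z\|\eta\|^2\right].
$$

Set $\kappa=\sqrt{2z}$. We claim that

$$
\lim_{z\to\infty}\kappa\,Q_z[\xi]=2\|\xi\|^2 . \tag{B1}
$$

By (4), the quadratic forms $\kappa Q_z$ are bounded uniformly in $z$. It suffices to prove (B1) on a dense set, so we take $\xi$ smooth and compactly supported in the interiors of the faces. Over its support we erect disjoint collars inside $\mathcal C$, of fixed thickness $t_0$ and with normal coordinate $t$.

For an upper bound, we keep in $q_g(\eta)+z\|\eta\|^2$ only the normal kinetic energy and the term $z\eta^2$, both inside the collars. The one-dimensional inequality

$$
\frac12\int_0^{t_0}\left(\eta'^2+\kappa^2\eta^2\right)dt\ge\frac\kappa2\tanh(\kappa t_0)\,\eta(0)^2
$$

gives $Q_z\le(2/\kappa)\coth(\kappa t_0)\|\xi\|^2$.

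For a lower bound, we use the trial function $\eta=(2/\kappa)\,\xi\,e^{-\kappa t}$, smoothly cut off before $t=t_0$. Its contact energy is $O(\kappa^{-2})$, and its tangential and trap energies are $O(\kappa^{-3})$. Hence $Q_z\ge(2/\kappa)\|\xi\|^2-O(\kappa^{-2})$, which proves (B1).

We now choose $\xi=g\psi_0/(2\sqrt2)$. Then $\int_{\partial\mathcal C}\xi\psi_k=\langle k|gV|0\rangle$ and $\|\xi\|^2=gV_{\rm int}/(2\sqrt2)$, so that

$$
\sum_k\frac{|\langle k|gV|0\rangle|^2}{E_k+z}\sim\frac{gV_{\rm int}}{2\sqrt z}.
$$

The Tauberian theorem for Stieltjes transforms [21] states that, for a positive measure $\mu$ on $[0,\infty)$, the relation $\int d\mu(E)/(E+z)\sim Bz^{-1/2}$ as $z\to\infty$ implies $\mu([0,E])\sim(2B/\pi)\sqrt E$. This gives (21).
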